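# How many black holes does a miracle operator contain?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi argued that a measurement of Hawking radiation that reads the black hole interior must be a "miracle operator", which brings simulated black holes of its own into the gravitational path integral. We determine how many are needed when evaporation is modelled by a Haar random unitary. Let $k$ and $D$ be the dimensions of the radiation and of the remaining black hole. With $N$ simulated copies, the one-norm distance between two states of an interior qubit reaches the measurement record multiplied by an explicit function of $y$, where $1/y=D/2k+D^2/N$. There is thus a second Page transition, at $N\sim D^2=e^{2S_{BH}}$. After the Page time, no bath dynamics with $N$ forward uses of the unitary improves on this by more than constant factors. This raises the known lower bound for decoding from order $D$ to order $D^2$, which is tight. For $1\ll D^2\ll N\ll kD$, the optimal error probability over all protocols is $D^2/4N$ to leading order. It is twice as large if the apparatus is built before the radiation arrives. With classical communication only, the cost rises to $kD^2$.

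## 1 Introduction

Hawking's calculation [1] gives radiation that carries no record of what fell into the black hole, whereas unitarity requires its entropy to follow the Page curve [2]. Entanglement islands [3,4] and replica wormholes [5,6] reproduce that curve. They also imply that part of the interior is encoded in the late radiation.

Qi [7] asked what happens when this information is actually measured. He derived a state reconstruction formula, which equates the one-norm distance between two states of a radiation region $A$ with the bulk distance on $A$ and its island. He also showed that an ancilla $W$ coupled by local operations and classical communication (LOCC) has no island. The two statements conflict, since a measurement can copy the distance from $A$ to $W$.

His resolution is that the measurement ${\rm sgn}(\rho_A-\sigma_A)$ is a *miracle operator*. It is the continuation of $(\rho_A-\sigma_A)^{2n-1}$ to $n=1/2$, and so it contains simulated black holes that connect to the physical one through wormholes. The continuation does not say how many of them a real apparatus needs. Ref. [7] conjectured an exponential cost for an observer with incoherent access.

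Later work clarified the role of unknown couplings [8,9] and of experiments on many black holes [10,11]. The sharpest bound we know is due to Cochran and Mantri [12]. They model evaporation by a Haar random unitary $U$ and prove, for $k\ge D$, that decoding a qubit takes $\Omega(D)$ uses of $U$. They also give a decoder, based on Ref. [13], with $O(D)$ uses of $U$ and $U^\dagger$. Waddell and Xu [14] prove a related bound for the python's lunch. An observer who learns the dynamics by making black holes has no access to $U^\dagger$, however, and for her these results leave the cost open.

In this paper we ask three questions. What replaces the state reconstruction formula when the apparatus contains $N$ black holes? Can any bath dynamics do better? What is the smallest possible error? We answer them in the model of Ref. [12], in terms of the parameter
$$
\frac1y=\frac{D}{2k}+\frac{D^2}{N}. \tag{1.1}
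$$

Section 2 finds the exact large-$D$ formula for an apparatus made of copies of the two states. Section 3 proves a finite-size no-go theorem for arbitrary bath dynamics. Section 4 constructs a protocol that meets this bound at high accuracy, including the constant. Section 5 proves the conjecture on incoherent access with the sharp exponent. Section 6 returns to the paradox. No analytic continuation in the replica number is used.

## 2 State reconstruction formula with simulated black holes

### 2.1 The model

Let $m=kD$, and let $U$ be a Haar random unitary from $\mathbb C^m$ to $R\otimes B$, as in Refs. [12,15]. The radiation $R$ has dimension $k$ and the black hole $B$ has dimension $D$. Write $\psi_c=U|c\rangle$ and $\rho_c={\rm tr}_B\,\psi_c\psi_c^\dagger$. The interior qubit is spanned by $|0\rangle$ and $|1\rangle$. We write $\mathbb E$ for the average over $U$.

The observer receives $R$ but never $B$. A *simulated black hole*, or query, is one application of $U$ to a register of her choice, and she may keep both outputs. Her other operations are arbitrary but independent of $U$. We distinguish three classes of protocols with $N$ queries.

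- A *general* protocol is adaptive and may act on $R$ between queries.
- A *prepared* protocol makes all its queries before touching $R$.
- A *copy* protocol is a prepared protocol that produces $\psi_0^{\otimes N_0}\otimes\psi_1^{\otimes N_1}$, with $N_0+N_1=N$ fixed in advance.

Controlled queries add nothing, because the task ignores the phase of $U$ [12,16].

The observer stores an outcome $Z=\pm1$ in $W$. Let $s_a$ be its mean, averaged over $U$, when the interior state is $|a\rangle$. The *bias* is $T=\frac12|s_0-s_1|$, and the error probability for a uniformly random bit is $(1-T)/2$.

This number controls every pair of interior states $\boldsymbol\rho,\boldsymbol\sigma$. By Haar invariance we can take $|0\rangle,|1\rangle$ to be the eigenbasis of $\boldsymbol\rho-\boldsymbol\sigma$. The averaged states of the record then satisfy
$$
\|\rho_W-\sigma_W\|_1=T\,\|\boldsymbol\rho-\boldsymbol\sigma\|_1. \tag{2.1}
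$$

Our main tool is integration by parts. For a matrix $A$, let $\partial_A$ be the derivation with $\partial_AU=A$ and $\partial_AU^\dagger=-U^\dagger AU^\dagger$. If $A$ is constant and $F$ is a polynomial in the entries of $U$ and $U^\dagger$, then
$$
\mathbb E[\partial_AF]=m\,\mathbb E[{\rm tr}(U^\dagger A)\,F]. \tag{2.2}
$$
To see this, write $\partial_A=\sum_{x,x'}(AU^\dagger)_{xx'}\mathcal L_{xx'}$, where $\mathcal L_{xx'}=\partial_{|x\rangle\langle x'|U}$ generate left translations. Haar invariance makes the average of any $\mathcal L_{xx'}$-derivative vanish, and $\sum_{x,x'}\mathcal L_{xx'}(AU^\dagger)_{xx'}=-m\,{\rm tr}(U^\dagger A)$.

### 2.2 The optimal miracle operator

Consider a copy protocol, and call the $N_a$ copies of $\psi_a$ *pool $a$*. Put $\Psi=\psi_0^{\otimes N_0}\otimes\psi_1^{\otimes N_1}$. The observer must discriminate the states $\Omega_a=\mathbb E[\rho_a\otimes\Psi\Psi^\dagger]$, so her best bias is $\frac12\|\Omega_0-\Omega_1\|_1$. Define
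$$
J_a=\sum_{i\in\text{pool }a}{\rm Swap}_{RR_i},\qquad X_a=\frac{k\,(D+J_a)}{m+N_a},\qquad \omega=\frac{\mathbb I_R}{k}\otimes\mathbb E[\Psi\Psi^\dagger].
$$

Let $j,l$ label a basis of $R$ and $b$ a basis of $B$. Apply (2.2) with $A=|l,b\rangle\langle a|$ and $F=(\psi_a)_{jb}\Psi\Psi^\dagger$, and sum over $b$. The right side is the $(j,l)$ entry of $m\Omega_a$. On the left there are three kinds of term.

- Differentiating $(\psi_a)_{jb}$ gives $D\delta_{jl}$.
- Differentiating $\Psi$ gives the $(j,l)$ entry of $J_a$ acting on $\Psi$.
- Differentiating a bra $\psi_c^\dagger$ replaces it by $-({\rm tr}_B\psi_a\psi_c^\dagger)_{jl}\,\psi_a^\dagger$.

The $N_a$ bras with $c=a$ reproduce $-N_a\Omega_a$. With $\bar a=1-a$, we obtain
$$
\Omega_a=X_a\omega-\frac{1}{m+N_a}\,\mathbb E\big[{\rm tr}_B(\psi_a\psi_{\bar a}^\dagger)\otimes\Psi\Psi'^\dagger\big]. \tag{2.3}
$$
Here $\Psi'$ is the sum of the $N_{\bar a}$ vectors obtained from $\Psi$ by replacing one $\psi_{\bar a}$ with $\psi_a$. These vectors are orthonormal, so the last term has trace norm at most $\sqrt{N_{\bar a}}/(m+N_a)$.

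Now take $D\to\infty$, with $N_0/N_1$ bounded above and below, and with
$$
y_a=\Big(\frac Dk+\frac{D^2}{N_a}\Big)^{-1}
$$
tending to positive finite limits. Then $k,N_0,N_1\to\infty$, and (2.3) gives
$$
\|\Omega_0-\Omega_1-X\omega\|_1\to0,\qquad X=X_0-X_1. \tag{2.4}
$$
It remains to find the distribution of $X$ in the state $\omega$.

### 2.3 The sum over replica wormholes

Each pool lies in a symmetric subspace, which we describe with its own bosonic annihilation operators $\hat\psi_{jb}$. In this language
$$
D+J_a=\sum_{j,l,b}|j\rangle\langle l|\otimes\hat\psi_{jb}\hat\psi^\dagger_{lb}.
$$

Normal order the product $X_{a_1}\cdots X_{a_p}$. Its expectation in $\omega$ becomes a finite sum of terms with positive coefficients. Each term contains falling factorials of $N_0,N_1$, and the Haar average of a product of traces of words in $\rho_0,\rho_1$.

We may replace the falling factorials by powers. By Appendix A we may also replace $\psi_0,\psi_1$ by independent Gaussian vectors with entry variance $1/m$. Each replacement changes each term by a factor $1+o(1)$, and the resulting terms are positive.

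Wick's theorem now applies. A contraction has weight $1+N_a/m$ if $\hat\psi$ stands to the left of $\hat\psi^\dagger$, and weight $N_a/m$ otherwise. Let $\pi$ pair the $\hat\psi^\dagger$ in factor $i$ with the $\hat\psi$ in factor $\pi(i)$. Counting index loops gives
$$
{\rm tr}(\omega X_{a_1}\cdots X_{a_p})=(1+o(1))\sum_{\pi}k^{\#(\gamma^{-1}\pi)-1}D^{\#(\pi)-p}\prod_{i:\,\pi(i)>i}\frac{N_{a_i}}{m+N_{a_i}}. \tag{2.5}
$$
Here $\gamma=(1\,2\cdots p)$, $\#$ counts cycles, and the sum is over permutations with $a_{\pi(i)}=a_i$. This has the form of the wormhole sum of Ref. [5], with an extra weight due to the finite pools.

Let $e$ be the number of $i$ with $\pi(i)>i$. Since $N_a/(m+N_a)=y_aD/k$, the term of $\pi$ equals
$$
k^{-[e+1-\#(\gamma^{-1}\pi)]}\;D^{-[p-e-\#(\pi)]}\prod_{i:\,\pi(i)>i}y_{a_i}.
$$
Both brackets are nonnegative. For the second, every cycle of $\pi$ contains an $i$ with $\pi(i)\le i$. For the first, every cycle of $\gamma^{-1}\pi$ contains an $i$ with $\gamma^{-1}\pi(i)\ge i$, and there are exactly $e+1$ such $i$.

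The sum of the brackets vanishes precisely for noncrossing $\pi$ [17]. Only these terms survive, even if $k/D\to\infty$. In a surviving term, a cycle of length $s$ contributes $y_a^{s-1}$.

Thus $X_0$ and $X_1$ become free, with free cumulants $y_a^{s-1}$. (Freeness of sums of transpositions goes back to Biane [18].) The moments of $X$ converge to those of the compactly supported law $\mu$ with $R$-transform
$$
R(g)=\frac1{1-y_0g}-\frac1{1+y_1g}. \tag{2.6}
$$

Since $\Omega_0-\Omega_1$ is Hermitian, (2.4) implies $\|[X,\omega]\|_1\to0$. Appendix A then gives $\|X\omega\|_1\to\int|x|\,d\mu$. By (2.4), measuring ${\rm sgn}\,X$ attains this value.

Appendix B evaluates the integral. It depends only on $y_0+y_1$, and equals $2\mathcal T(y_0+y_1)$, where
$$
\mathcal T(y)=\begin{cases}\dfrac2\pi\Big(1-\dfrac1y\Big)\arcsin\dfrac{\sqrt y}{2}+\dfrac{y+2}{4\pi}\sqrt{\dfrac4y-1},&y\le4,\\[3mm]1-\dfrac1y,&y\ge4.\end{cases} \tag{2.7}
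$$
This function is continuous and increasing, and $\mathcal T(y)\simeq 4\sqrt y/3\pi$ for small $y$.

Equal pools give $y_0+y_1=y$, with $y$ as in (1.1). No other split is better. Given any sequence of splits, add $\lceil\delta N\rceil$ copies to each pool, which can only help. Along a subsequence the hypotheses of Section 2.2 then hold. Since $y_a$ is concave in $N_a$ and vanishes at $N_a=0$, we have $y_0+y_1\le(1+2\delta+o(1))y$. Letting $\delta\to0$ completes the proof of the following theorem.

**Theorem 1 (State reconstruction formula).** *Let $D\to\infty$, and let $y$ in (1.1) tend to a limit in $(0,\infty)$. The best copy protocol achieves*
$$
\|\rho_W-\sigma_W\|_1=\big(\mathcal T(y)+o(1)\big)\,\|\boldsymbol\rho-\boldsymbol\sigma\|_1. \tag{2.8}
$$
*This is attained with equal pools by measuring ${\rm sgn}(J_0-J_1)$, which is independent of $U$ and acts only on radiation.*

For $N\to\infty$ we have $y=2k/D$, and (2.7) becomes the known trace distance between two random states [19–21]. A finite apparatus therefore performs like an observer who knows $U$ but holds less radiation, of dimension $k_{\rm eff}$ given by
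$$
\frac1{k_{\rm eff}}=\frac1k+\frac{2D}{N}.
$$
However old the black hole is, $k_{\rm eff}$ exceeds $D$ only when $N>2D^2$.

Discrimination from reference copies is known as programmable discrimination. Earlier exact solutions concern pure states or qubits [22–24].

## 3 A no-go theorem for general bath dynamics

We now bound every protocol, at finite size, assuming $D\ge2$. The idea is to find an operator outside the observer's reach that nearly converts one interior state into the other.

### 3.1 Flipping the qubit from outside the bath

After purification, a protocol is a product $V_NUV_{N-1}\cdots UV_0$ followed by an observable $Z$ with $Z^2=\mathbb I$. The $V_t$ are isometries. Neither they nor $Z$ act on the physical $B$.

Let $\phi_t^a$ be the state just after $V_t$ when the interior state is $|a\rangle$, and put $\phi^a=\phi_N^a$. We regard these as unit vectors in $\mathcal H\otimes B\otimes L^2(U(m))$, where $\mathcal H$ is the observer's space. Thus inner products include the Haar average. The vector $\phi_t^a$ is *holomorphic* of degree $t+1$: it is a homogeneous polynomial in the entries of $U$, with no complex conjugates.

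Let $O$ be any operator on $B\otimes L^2(U(m))$, and put $\theta=\langle\phi^0,O\phi^1\rangle$. Suppose that $O\phi^1$ is within $\eta_1$ of the line through $\phi^0$, and that $O^\dagger\phi^0$ is within $\eta_0$ of the line through $\phi^1$. Since $O$ commutes with $Z$,
$$
(s_0-s_1)\,\theta=\langle O^\dagger\phi^0,(Z-s_1)\phi^1\rangle-\langle(Z-s_0)\phi^0,O\phi^1\rangle.
$$
The vector $(Z-s_a)\phi^a$ is orthogonal to $\phi^a$ and has norm $\sqrt{1-s_a^2}$. Using Cauchy–Schwarz and $s_0^2+s_1^2\ge2T^2$, we find that $|\theta|\ge1$ implies
$$
\frac{T^2}{1-T^2}\le\frac{\eta_0^2+\eta_1^2}{2}. \tag{3.1}
$$

To construct $O$, let $\tau$ run over an orthonormal basis of traceless Hermitian $D\times D$ matrices. Then
$$
S\equiv\sum_\tau\tau\otimes\tau={\rm Swap}-\frac1D,\qquad C\equiv\sum_\tau\tau^2=D-\frac1D,\qquad\|S\|=\frac{C}{D-1}.
$$
Define $U$-dependent operators on the physical $B$ by
$$
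\beta_{ca}=\sum_\tau\langle\psi_c|\mathbb I\otimes\tau|\psi_a\rangle\,\tau,\qquad\hat\beta_{ca}=\mathsf P\beta_{ca}\mathsf P.
$$
Here $\mathsf P$ projects onto holomorphic polynomials. By phase invariance, $\hat\beta_{ca}$ preserves their degree. We have $\beta_{ca}^\dagger=\beta_{ac}$ and $\beta_{10}\psi_1=(\rho_1\otimes\mathbb I)\psi_0$.

We will use both $O=(m/C)\beta_{10}$ and $O=(m/C)\hat\beta_{10}$. The standard averages
$$
\mathbb E[\rho_0\,|\,\psi_1]=\frac{D\,\mathbb I-\rho_1}{m-1},\qquad\mathbb E\,{\rm tr}\rho_1^2=\frac{k+D}{m+1} \tag{3.2}
$$
show that both choices have $\theta=(m/C)\,\mathbb E\,{\rm tr}\rho_0\rho_1=m^2/(m^2-1)\ge1$.

For the first choice, (3.2) also gives
$$
\mathbb E\,\|(k\rho_1-\mathbb I)\psi_0\|^2\le\frac{D}{m-1}\cdot\frac{k(k^2-1)}{m+1}\le\frac kD.
$$
Since $m/C\le4k/3$, we may take $\eta_0^2=\eta_1^2=16k/9D$. This bound is independent of $N$.

### 3.2 Counting the queries

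The second choice of $O$ uses the fact that the protocol contains no $U^\dagger$. We first express $\hat\beta$ through derivatives.

The operators $\ell_{cc'}=\partial_{U|c\rangle\langle c'|}$ generate right translations, so $\ell_{cc'}^\dagger=\ell_{c'c}$. On an auxiliary $\mathbb C^m$ tensored with the holomorphic polynomials, define
$$
L=\sum_{c,c'}|c\rangle\langle c'|\otimes\ell_{c'c}.
$$
In degree $d$, this is the sum of the $d$ swaps of the auxiliary index with a column index of $U$. Hence $L$ is self-adjoint, with $\|L\|\le d$.

Take $A=(\mathbb I\otimes\tau)U|0\rangle\langle c|$. Although $A$ depends on $U$, equation (2.2) still holds. Applying it entry by entry produces only one extra term, proportional to $\sum_x\partial_{|x\rangle\langle c|}A_{xc}=\delta_{c0}\,{\rm tr}(\mathbb I\otimes\tau)=0$.

Put $h_c={\rm tr}(U^\dagger A)=\langle\psi_c|\mathbb I\otimes\tau|\psi_0\rangle$. For holomorphic $g$ we have
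$$
\partial_A\bar g=-\overline{\partial_{UA^\dagger U}\,g}=-\sum_{c'}h_{c'}\,\overline{\ell_{cc'}g}.
$$
For holomorphic $f$, equation (2.2) with $F=\bar gf$ therefore reads
$$
\langle g,\partial_Af\rangle=m\langle g,h_cf\rangle+\sum_{c'}\langle\ell_{cc'}g,h_{c'}f\rangle.
$$
Multiply by $\tau$ acting on the physical $B$, and sum over $\tau$. With $K_c=\sum_\tau\tau\,\partial_{(\mathbb I\otimes\tau)U|0\rangle\langle c|}$, we get the exact identity
$$
\sum_c|c\rangle K_cf=(m+L)\sum_c|c\rangle\hat\beta_{c0}f. \tag{3.3}
$$

Assume $2(N+1)<m$, and set $\epsilon=(N+1)/(m-N-1)<1$. Apply the Leibniz rule to $\phi_t^1$. The derivative of the physical black hole gives the flipped state, so
$$
\Xi_t\equiv\sum_c|c\rangle K_c\phi_t^1=C\,|1\rangle\phi_t^0+\sum_c|c\rangle\xi_{t,c}.
$$
The remainder comes from the queries. It obeys $\xi_{0,c}=0$ and
$$
\xi_{t+1,c}=V_{t+1}\big(U\xi_{t,c}+S\,U|0\rangle\langle c|\,\phi_t^1\big). \tag{3.4}
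$$
Here $|0\rangle\langle c|$ acts on the query input, and $S$ acts on the physical $B$ and on the black hole produced by this query. Define
$$
\Lambda=C+\max_t\Big(\sum_c\|\xi_{t,c}\|^2\Big)^{1/2},
$$
so that $\|\Xi_t\|\le\Lambda$ for all $t$.

The key step is to bound the cross term in the squared norm of (3.4). Since $\xi_{t,c}$ is holomorphic, that term equals $2\,{\rm Re}\langle\xi_{t,c},\zeta_{t,c}\rangle$, where
$$
\zeta_{t,c}=\mathsf P\,U^\dagger SU|0\rangle\langle c|\,\phi_t^1=\sum_{c'}|c'\rangle\,\hat\beta_{c'0}\,\langle c|\phi_t^1 .
$$
Identity (3.3) expresses its size through $\Xi_t$ again:
$$
\sum_c\|\zeta_{t,c}\|^2=\sum_{c'}\|\hat\beta_{c'0}\phi_t^1\|^2=\|(m+L)^{-1}\Xi_t\|^2\le\frac{\Lambda^2}{(m-N-1)^2}.
$$

For a set $I$ of input labels, let $x_t^2=\sum_{c\in I}\|\xi_{t,c}\|^2$. Let $P_t(I)=\sum_{c\in I}\|\langle c|\phi_t^1\|^2$ be the weight of the next query on $I$. We have shown that
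$$
x_{t+1}^2\le\Big(x_t+\frac{\Lambda}{m-N-1}\Big)^2+\|S\|^2P_t(I).
$$
Induction with the triangle inequality gives, for all $t\le N$,
$$
x_t\le\epsilon\Lambda+\|S\|\Big(\sum_{t'<N}P_{t'}(I)\Big)^{1/2}. \tag{3.5}
$$

Taking $I$ to contain all labels yields $\Lambda\le(C+\|S\|\sqrt N)/(1-\epsilon)$. Taking $I=\{1\}$ yields
$$
\|\xi_{N,1}\|\le\epsilon\Lambda+\|S\|\sqrt{\bar N_1}.
$$
Here $\bar N_a$ denotes the total query weight on the input $|a\rangle$ when the interior state is also $|a\rangle$.

Finally, by (3.3), $C\,O\phi^1$ is the $c=1$ component of $\Xi_N-L(m+L)^{-1}\Xi_N$. Since $\|L(m+L)^{-1}\|\le\epsilon$,
$$
\|O\phi^1-\phi^0\|\le\frac{\|S\|\sqrt{\bar N_1}+2\epsilon\Lambda}{C}.
$$
Exchanging $0$ and $1$ gives the same bound for $O^\dagger$. Inserting the bound on $\Lambda$, we may take
$$
\eta_a=\frac{\sqrt{\bar N_a}}{D-1}+\frac{2(N+1)}{m-2(N+1)}\Big(1+\frac{\sqrt N}{D-1}\Big). \tag{3.6}
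$$
Always $\bar N_a\le N$. In a prepared protocol the queries do not depend on the interior state, so $\bar N_0+\bar N_1\le N$.

The two choices of $O$ combine into one bound when $k\ge D$ and $N\ge1$.

- If $N+1\le m/4$, the prefactor of the bracket in (3.6) is at most $\min(1,2\sqrt{2N}/D)$. Hence $\eta_a\le(4+2\sqrt2)\sqrt N/D$. Also $N/D^2\le9y/8$, so $\eta_a^2\le53y$.
- Otherwise $N>m/8$, so $k/D<17y/2$. The first choice then gives $\eta_a^2<16y$.

**Theorem 2 (No-go theorem).** *Let $D\ge2$. If $2(N+1)<m$, every protocol with $N$ queries satisfies (3.1) with $\eta_a$ given by (3.6). For all $k\ge D$ and $N\ge1$, every protocol satisfies*
$$
\frac{T^2}{1-T^2}\le53\,y. \tag{3.7}
$$

Thus $T\le\sqrt{53y}$ and $1-T\ge1/(2+106y)$. These have the same order as (2.7) at small and at large $y$, respectively.

The Bell-pair fidelity of a qubit decoder is $\frac14(1+T_x+T_y+T_z)$, where the $T_i$ are its signed biases along the three Pauli axes. It is therefore at most $\frac14+\frac34\sqrt{53N}/D$. Any fixed improvement over $1/4$ needs $\Omega(D^2)$ forward queries, where Ref. [12] obtained $\Omega(D)$. Together with the $O(D)$ decoder of that paper, this shows that access to $U^\dagger$ gives a quadratic advantage.

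Step-by-step norm estimates like (3.5) are familiar in adaptive quantum metrology [25]. Generators acting on polynomials in $U$ were used by Li and Cheng [26] for worst-case bounds on Petz recovery of unital noise. Quadratic costs of forward-only access are known for amplitude amplification [27] and unitary inversion [28].

## 4 The optimal error

### 4.1 A rank test

Assume $k>D$. Given a pool of $n$ copies of $\psi_a$, let $\Pi_a$ act on $R$ and the radiation of that pool by projecting onto Young diagrams with at most $D$ rows. This is the rank test of O'Donnell and Wright [29].

Since $\rho_a$ has rank at most $D$, the test $\Pi_a$ passes with certainty when the interior state is $|a\rangle$. By the branching rule, enlarging the pool gives a smaller projector $\Pi_a'\le\Pi_a$.

Let the interior state be $|1\rangle$, and let $\phi$ be the joint state of the physical black hole and both pools. Norms again include the Haar average. Appendix C proves
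$$
\|\Pi_0\phi\|^2\le\frac m{m-1}\,p(n),\qquad\|\Pi_1\Pi_0\phi\|^2\le3\Big(1+\frac n{m-1}\Big)p(n)^2, \tag{4.1}
$$
where
$$
p(n)=\frac{D(m+n)}{k(n+1)}.
$$

The simplest protocol puts all $N$ copies in pool $0$ and answers $0$ if the test passes. It is a prepared protocol, and its error probability is at most
$$
\frac{m}{2(m-1)}\,p(N)\le\frac{4}{3y}. \tag{4.2}
$$
For $D^2\ll N\ll m$, the left side is $D^2/2N$ to leading order.

### 4.2 Guessing and verifying

One round of adaptivity halves this error. Prepare two small pools of $n$ copies each. Put $H=\Pi_0-\Pi_1$ and $\Sigma={\rm sgn}\,H$, with ties broken arbitrarily so that $\Sigma^2=\mathbb I$. The protocol has three steps.

1. Measure $\Sigma$. Make the tentative guess $g=0$ for outcome $+1$, and $g=1$ otherwise.
2. Measure $\Pi_g$. If the test fails, answer $g$.
3. Otherwise add the remaining $N-2n$ copies to pool $g$ and measure $\Pi'_g$. Answer $g$ if it passes and $1-g$ if it fails.

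The guess is reversed exactly on the range of the projector $\Pi_g-\Pi_g'$. For the analysis we may imagine that both large pools exist from the start, since only one is touched.

Let the interior state be $|1\rangle$, so that $\Pi_1\phi=\Pi_1'\phi=\phi$. Put $\delta=\|\Pi_1\Pi_0\phi\|$. Direct multiplication gives $(\mathbb I-H^2)\phi=\Pi_1\Pi_0\phi$. Moreover $\Sigma-H=\Sigma(\mathbb I-|H|)$ and $0\le\mathbb I-|H|\le\mathbb I-H^2$. Hence $\|(\Sigma-H)\phi\|\le\delta$.

The two branches after step 1 are therefore
$$
\phi_{g=0}=\tfrac12\Pi_0\phi+r,\qquad\phi_{g=1}=\phi-\tfrac12\Pi_0\phi-r,\qquad\|r\|\le\delta/2.
$$
The amplitudes of the wrong answer in these branches obey
$$
\|(\mathbb I-\Pi_0+\Pi_0')\phi_{g=0}\|\le\tfrac12\big(\|\Pi_0'\phi\|+\delta\big),\qquad\|(\Pi_1-\Pi_1')\phi_{g=1}\|\le\delta.
$$
The same argument applies to the interior state $|0\rangle$. The error probability is thus at most
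$$
\tfrac14\big(\|\Pi'_0\phi\|+\delta\big)^2+\delta^2 . \tag{4.3}
$$

Suppose $D^2\ll N\ll m$, and choose $n=\lceil N^{2/3}D^{2/3}\rceil=o(N)$. By (4.1),
$$
\|\Pi_0'\phi\|^2\le(1+o(1))\frac{D^2}N,\qquad\delta^2=O\big((D^2/N)^{4/3}\big).
$$
So (4.3) is at most $(1+o(1))D^2/4N$.

For the converse, let also $D\to\infty$. The second term in (3.6) is then $o(\sqrt N/D)$. The right side of (3.1) is at most $(1+o(1))N/D^2$ in general, and half of that for prepared protocols. Since $(1-T)/2\ge(1-T^2)/4$, the lower bounds match (4.3) and (4.2), respectively.

**Theorem 3 (Optimal error).** *Let $P_*$ be the smallest error probability for reading the interior bit with $N\ge1$ queries. For all $k\ge D\ge2$,*
$$
\frac1{4(1+53y)}\le P_*\le\frac4{3y}.
$$
*If $D\to\infty$, $N/D^2\to\infty$ and $N/kD\to0$, then*
$$
P_*=(1+o(1))\,\frac{D^2}{4N}.
$$
*In the same limit, the optimum over prepared protocols is $(1+o(1))\,D^2/2N$.*

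(For $k=D$ the upper bound is trivial, because $y\le2$.)

The $D^2$ scaling is also tight for recovering the whole qubit. If two mutually unbiased bases can each be read from a channel with error $\varepsilon$, there is a quantum decoder with error $O(\sqrt\varepsilon)$ [30]. Applying (4.2) with one pool for each basis gives Bell-pair fidelity $1-O(y^{-1/2})$.

## 5 Classical communication

We now restrict the observer to incoherent access in the sense of Ref. [31]. She prepares each simulated black hole from a pure input $v$, measures its radiation with a POVM $\{E\}$, and discards it. Between queries she may probe the physical $R$ with arbitrary instruments. Every choice may depend on all earlier outcomes, but only classical information passes between the systems.

For a history $h$, let $M_h\ge0$ be the accumulated effect on $R$, which is independent of $U$. Let $p_h$ be the product of the query probabilities $p_E=\langle u|E|u\rangle$, where $u=Uv$. The history has probability $p_h\langle\psi_a|M_h|\psi_a\rangle$, and $\sum_hp_hM_h=\mathbb I$ at every stage.

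Apply (2.2) with $A=|x\rangle\langle a|$ and $F=p_h(M_h\psi_a)_x$, and sum over $x$:
$$
m\,\mathbb E\big[p_h\langle\psi_a|M_h|\psi_a\rangle\big]=D\,{\rm tr}M_h\;\mathbb E\,p_h+\mathbb E\big[p_h\langle\Gamma_h|M_h|\psi_a\rangle\big]. \tag{5.1}
$$
The vector $\Gamma_h$ is a sum of one increment per query,
$$
\Gamma_E=\frac{\bar v_a\,Eu-\langle u|E|\psi_a\rangle\,u}{p_E}.
$$
Outcomes with $p_E=0$ have $Eu=0$ and can be dropped. Since $\langle u|\psi_a\rangle=\bar v_a$, the increments have mean zero: $\sum_Ep_E\Gamma_E=0$.

Consider $Q=\sum_hp_h\langle\Gamma_h|M_h|\Gamma_h\rangle$. An instrument on $R$ leaves $Q$ unchanged. At a query the cross terms vanish, and
$$
\sum_Ep_E\langle\Gamma_E|M_h|\Gamma_E\rangle\le2\sum_E\frac{\langle u|EM_hE|u\rangle+\langle u|M_h|u\rangle\,|\langle u|E|\psi_a\rangle|^2}{p_E}\le4\,{\rm tr}M_h.
$$
The last step uses three inequalities:
$$
E^{1/2}M_hE^{1/2}\le{\rm tr}(EM_h)\,\mathbb I,\qquad|\langle u|E|\psi_a\rangle|^2\le p_E\langle\psi_a|E|\psi_a\rangle,\qquad\langle u|M_h|u\rangle\le{\rm tr}M_h.
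$$
Because $\sum_hp_h\,{\rm tr}M_h=k$, we get $Q\le4kN$ at the end.

Now multiply (5.1) by the answer $Z_h=\pm1$ and sum over $h$. The first term on the right is independent of $a$. By Cauchy–Schwarz, the second has modulus at most $\sqrt{4kN}$. This proves the following bound.

**Theorem 4 (Incoherent access).** *For all $k$, $D$ and $N$, every incoherent protocol has*
$$
T\le2\sqrt{\frac{N}{kD^2}}.
$$

Conversely, single-copy measurements estimate a rank-$D$ state in dimension $k$ to trace distance $\varepsilon$ using $O(kD^2/\varepsilon^2)$ copies [32]. Measuring $R$ in the way that is optimal for the estimates gives a bias within $O(\varepsilon)$ of that available to an observer who knows $U$.

After the Page time, the incoherent cost of a constant bias is therefore $\Theta(kD^2)=\Theta(e^{S_{\rm rad}+2S_{BH}})$. This proves the conjecture of Ref. [7] in the present model. The same scale is known to be necessary for full tomography [33]. Theorem 4 shows that it is already necessary for one bit.

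## 6 Further discussion and conclusion

The two conflicting answers of Ref. [7] are the two ends of formula (2.8). A measurement that is independent of $U$ and uses no simulated black holes has $y=0$, and the record learns nothing, as the absence of an island for $W$ predicts. The full interior distance reaches the record when $y\to\infty$. This requires both $k\gg D$, which is the usual condition for an island, and $N\gg D^2$. Theorem 2 shows that no bath dynamics with forward queries avoids the second condition.

The cost of reading one interior bit after the Page time depends on the type of access:

| Access | Number of uses of the dynamics |
|---|---|
| $U$ and $U^\dagger$ | $\Theta(D)$, for $D\le m^{1/16}$ [12] (stated there for qubit decoding) |
| $U$ only, coherent | $\Theta(D^2)$ (Theorems 1–3) |
| $U$ only, incoherent | $\Theta(kD^2)$ (Theorem 4) |

These results are theorems about the Haar model. The bias involves only moments of order $N+1$, so they also hold for any exact unitary $(N+1)$-design. We have not derived them from a gravitational path integral. An ensemble with few parameters, such as the SYK couplings, may be learned much more cheaply, and our lower bounds do not apply to it.

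Within the model, we know the optimum over all protocols up to constants, and with the exact constant in the high-accuracy regime of Theorem 3. The exact curve at intermediate $y$ is known only for copy protocols. Theorem 3 shows that the curve for general protocols must differ from $\mathcal T$, and finding it remains open.

It would also be interesting to repeat the firewall experiments of Ref. [7] with the operator ${\rm sgn}(J_0-J_1)$. Because this operator involves a finite number of black holes, it may allow that analysis to be done without analytic continuation.

## Appendix A: Two estimates used in Section 2

**Haar and Gaussian averages.** Fix labels $a_1,\dots,a_r\in\{0,1\}$ and a permutation $\gamma\in S_r$. Let $G\subset S_r$ be the subgroup that preserves the labels, and put
$$
w(\pi)=m^{-r}k^{\#(\gamma\pi)}D^{\#(\pi)}.
$$
The Gaussian average of ${\rm tr}[\gamma\,\rho_{a_1}\otimes\cdots\otimes\rho_{a_r}]$ is $\sum_{\pi\in G}w(\pi)$. The Haar average is
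$$
\sum_{\pi\in S_r}\sum_{\pi'\in G}m^r\,{\rm Wg}(\pi\pi'^{-1})\,w(\pi).
$$
The Weingarten factor $m^r{\rm Wg}$ equals $1+O(m^{-2})$ at the identity. It is $O(m^{-d})$ at a permutation whose shortest factorization has $d$ transpositions [34].

Consider a term with $\pi\neq\pi'$, at distance $d\geq1$. If $\pi\in G$, it is $O(w(\pi)/m)$.

If $\pi\notin G$, then $\#(\pi)\le\#(\pi')+d-1$. Otherwise each of the $d$ transpositions would split a cycle, and splitting preserves membership in $G$. Since also $\#(\gamma\pi)\le\#(\gamma\pi')+d$, the term is $O(w(\pi')/D)$.

The two averages therefore agree up to a factor $1+O(1/D)$, uniformly in $k$.

**The trace norm.** Suppose $\|[X,\omega]\|_1\to0$, and the moments of $X$ in $\omega$ converge to those of a compactly supported law $\mu$. Then ${\rm tr}(\omega F(X))\to\int F\,d\mu$ for every continuous $F$ of polynomial growth. In particular,
$$
\|X\omega\|_1\ge{\rm tr}(|X|\omega)\to\int|x|\,d\mu.
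$$

For the upper bound, choose real smooth compactly supported functions $f,g$ with $f^2+g^2\le|x|$, such that $r=x-f^2+g^2$ obeys $\int r^2d\mu\le\delta^2$. Since $\|[e^{itX},\omega]\|_1\le|t|\,\|[X,\omega]\|_1$, Fourier inversion gives $\|[f(X),\omega]\|_1\to0$. Hence
$$
\|f(X)^2\omega\|_1=\|f(X)\,\omega f(X)\|_1+o(1)={\rm tr}(f(X)^2\omega)+o(1),
$$
and likewise for $g$. Also $\|r(X)\omega\|_1^2\le{\rm tr}(r(X)^2\omega)$. Thus $\limsup\|X\omega\|_1\le\int|x|\,d\mu+\delta$, and $\delta$ is arbitrary.

## Appendix B: The function $\mathcal T$

In this appendix $y=y_0+y_1$. Let $G(z)$ be the Cauchy transform of $\mu$, and set
$$
u=\frac1G,\qquad w=\frac{u+y_1}{y},\qquad h=\frac1{y\,w(1-w)}.
$$
For ${\rm Im}\,z>0$, both $u$ and $w$ lie in the upper half plane. The relation $z=1/G+R(G)$, with (2.6), becomes $z=u(1-h)$. Equivalently, $h=1-zG$.

The identity $|x|=\frac2\pi\int_0^\infty x^2(x^2+t^2)^{-1}dt$ gives
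$$
\int|x|\,d\mu=\frac2\pi\,{\rm Im}\int_0^{i\infty}h\,dz.
$$
We have $h\,dz=y(h-h^2/2)\,dw-d(uh^2/2)=d\Phi$, where
$$
\Phi=\Big(1-\frac1y\Big)\log\frac w{w-1}+\frac1{2y}\Big(\frac1w-\frac1{1-w}\Big)-\frac{uh^2}2.
$$
The logarithm has imaginary part in $(-\pi,0)$, and $\Phi$ vanishes at infinity. So $\frac12\int|x|\,d\mu=-{\rm Im}\,\Phi(w_*)/\pi$, where $w_*$ is the limit of $w$ as $z\to i0^+$. This limit must satisfy $u=0$ or $h=1$.

If $y\ge4$, all three candidates for $w_*$ lie in $(0,1)$. Only the logarithm contributes, and ${\rm Im}\,\Phi=-\pi(1-1/y)$.

If $y<4$, the candidate $u=0$ would give $zG\to1-y/(y_0y_1)\le1-4/y<0$. This is impossible, since $zG\to\mu(\{0\})\ge0$. Hence $w_*=\frac12+\frac i2\sqrt{4/y-1}$, and
$$
-{\rm Im}\,\Phi(w_*)=2\Big(1-\frac1y\Big)\arcsin\frac{\sqrt y}2+\Big(\frac12+\frac y4\Big)\sqrt{\frac4y-1}.
$$
This proves (2.7). Writing $y=4\sin^2\vartheta$ for $y<4$, one finds $\mathcal T'(y)=(4\vartheta-\sin4\vartheta)/(2\pi y^2)>0$.

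## Appendix C: Bounds for the rank test

**Reduction to independent vectors.** Let $d_n=\binom{m+n-1}{n}$. Given $\psi_1$, the vector $\psi_0$ is uniform in $\psi_1^\perp$. The conditional average of $(\psi_0\psi_0^\dagger)^{\otimes n}$ is therefore at most $1+n/(m-1)$ times the maximally mixed state on ${\rm Sym}^n(\mathbb C^m)$.

So it suffices to treat $\psi_0$ and $\psi_1$ as independent, at the cost of this factor. For the first bound in (4.1), we instead condition on $\psi_0$ and apply the same estimate to the single physical copy of $\psi_1$. The factor is then $m/(m-1)$.

**One pool.** Let $\mathcal V_\lambda^k$ denote the $U(k)$ irreducible representation with diagram $\lambda$. The averaged radiation state $\bar\sigma$ of a pool is $U(k)$-invariant. By the Cauchy identity, its diagram has distribution $\dim\mathcal V^k_\lambda\dim\mathcal V_\lambda^D/d_n$. Write $\langle\cdot\rangle_n$ for this average.

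By Pieri's rule and Schur's lemma, $k^{-1}{\rm tr}_R\Pi$ acts in the sector $\lambda$ as the scalar
$$
f(\lambda)=\sum_{i\le D}w_i(\lambda),\qquad w_i(\lambda)=\frac{\dim\mathcal V^k_{\lambda+e_i}}{k\dim\mathcal V^k_\lambda}.
$$
Invalid diagrams have weight zero. Weyl's dimension formula gives
$$
1-f(\lambda)=w_{D+1}(\lambda)=\Big(1-\frac Dk\Big)\prod_{i\le D}\Big(1-\frac1{\lambda_i+D-i+1}\Big).
$$
Adding a box at most halves one of the fractions inside the product. Hence $f(\lambda+e_i)\ge f(\lambda)/2$.

Pieri's rule for the dual representation gives $\sum_{\lambda=\nu-\square}\dim\mathcal V^D_\lambda\le D\dim\mathcal V^D_\nu$. Summing over $\nu=\lambda+e_i$ first, we obtain for any $g\ge0$
$$
\Big\langle\sum_{i\le D}w_i(\lambda)\,g(\lambda+e_i)\Big\rangle_n\le\frac{D\,d_{n+1}}{k\,d_n}\langle g\rangle_{n+1}=p(n)\,\langle g\rangle_{n+1}.
$$
Taking $g=1$ and then $g=f$, and using $p(n+1)\le p(n)$, gives
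$$
\langle f\rangle_n\le p(n),\qquad\langle f^2\rangle_n\le2p(n)^2.
$$
The first inequality is the first bound in (4.1).

**Two pools.** The map $Y\mapsto{\rm tr}_{\text{pool }0}[\Pi_0(Y\otimes\bar\sigma)\Pi_0]$ is completely positive and $U(k)$-covariant. It therefore equals $\alpha Y+\beta\,{\rm tr}(Y)\,\mathbb I/k$, with $\beta\ge0$. Its trace and its entanglement fidelity give
$$
\alpha+\beta=\langle f\rangle_n,\qquad\alpha+\beta/k^2=\langle f^2\rangle_n.
$$
The test $\Pi_1$ passes with probability $1$ on the undisturbed radiation, and with probability $\langle f\rangle_n$ when $R$ is replaced by the maximally mixed state. Hence
$$
\|\Pi_1\Pi_0\phi\|^2=\alpha+\beta\langle f\rangle_n=\alpha(1-\langle f\rangle_n)+\langle f\rangle_n^2\le\langle f^2\rangle_n+\langle f\rangle_n^2\le3p(n)^2.
$$
This is the second bound in (4.1).

## References

1. S. W. Hawking, Commun. Math. Phys. 43 (1975) 199.
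2. D. N. Page, Phys. Rev. Lett. 71 (1993) 3743.
3. G. Penington, arXiv:1905.08255.
4. A. Almheiri, N. Engelhardt, D. Marolf and H. Maxfield, arXiv:1905.08762.
5. G. Penington, S. H. Shenker, D. Stanford and Z. Yang, arXiv:1911.11977.
6. A. Almheiri, T. Hartman, J. Maldacena, E. Shaghoulian and A. Tajdini, arXiv:1911.12333.
7. X.-L. Qi, *Entanglement island, miracle operators and the firewall*, arXiv:2105.06579.
8. A. Almheiri and H. W. Lin, arXiv:2111.06298.
9. X.-L. Qi, Z. Shangnan and Z. Yang, arXiv:2111.05355.
10. D. Marolf and H. Maxfield, arXiv:2010.06602.
11. R. Renner and J. Wang, arXiv:2110.14653.
12. E. Cochran and A. Mantri, *Black hole radiation decoding in the Haar random oracle model*, arXiv:2610.07124.
13. T. Utsumi, Y. Nakata, Q. Wang and R. Takagi, arXiv:2509.03619.
14. C. Waddell and M. Xu, arXiv:2611.21723.
15. P. Hayden and J. Preskill, arXiv:0708.4025.
16. E. Tang and J. Wright, *Are controlled unitaries helpful?*, arXiv:2508.00055.
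17. A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press (2006).
18. P. Biane, Pacific J. Math. 171 (1995) 373; Adv. Math. 138 (1998) 126.
19. Z. Puchała, Ł. Pawela and K. Życzkowski, arXiv:1507.05123.
20. J. Mejía, C. Zapata and A. Botero, arXiv:1511.07278.
21. J. Kudler-Flam, V. Narovlansky and S. Ryu, arXiv:2108.00011.
22. J. A. Bergou and M. Hillery, Phys. Rev. Lett. 94 (2005) 160501.
23. G. Sentís, E. Bagan, J. Calsamiglia and R. Muñoz-Tapia, arXiv:1007.5497.
24. M. Fanizza, A. Mari and V. Giovannetti, arXiv:1805.03477.
25. S. Kurdziałek, W. Górecki, F. Albarelli and R. Demkowicz-Dobrzański, arXiv:2212.08106.
26. C. Li and C. Cheng, *The price of reversing unknown quantum noise*, arXiv:2612.29409.
27. E. Tang and J. Wright, *Amplitude amplification and estimation require inverses*, arXiv:2507.23787.
28. K. Chen, N. Yu and Z. Zhang, arXiv:2507.05736.
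29. R. O'Donnell and J. Wright, *Quantum spectrum testing*, arXiv:1501.05028.
30. Y. Nakata, T. Matsuura and M. Koashi, arXiv:2210.06661.
31. D. Aharonov, J. Cotler and X.-L. Qi, arXiv:2101.04634.
32. M. Guţă, J. Kahn, R. Kueng and J. A. Tropp, arXiv:1809.11162.
33. A. Nayak and X. Zhou, arXiv:2609.10514.
34. B. Collins and P. Śniady, Commun. Math. Phys. 264 (2006) 773.
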